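\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\S{{\mathbb{S}}}
\def\Mod{{\rm Mod}}

\begin{document}

\title[Lefschetz fibrations with prescribed fundamental group]
{A short construction of Lefschetz fibrations with prescribed fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Korkmaz realized each finitely presented group as the fundamental group of a
Lefschetz fibration of any genus above a bound depending on the generators and
the relators. We give a short proof that uses only the braid, chain and daisy
relations. It shows more: a finitely presented group with $n\geq 1$ generators
is realized in every genus $g\geq n+1$, whatever the relators are. This bound is
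sharp for free groups, which answers a question of Korkmaz.
\end{abstract}

\maketitle

\section{Introduction}

Theorems of Gompf~\cite{g} and Donaldson~\cite{d} together imply that all
finitely presented groups occur as fundamental groups of Lefschetz fibrations
over $\S^2$. Amor\'os, Bogomolov, Katzarkov and Pantev~\cite{abkp} gave a direct
construction. Korkmaz~\cite{k2} then showed that a group with $n$ generators and
$k$ relators of total syllable length $\ell$ occurs in every genus
$g\geq 2(n+\ell-k)$. Kobayashi~\cite{kob} lowered the bound to $2n+\ell'-1$,
where $\ell'$ is the largest syllable length of a relator. Fibrations with
additional properties are constructed in~\cite{km,ab,ac}. The last two of these
papers avoid self-intersections by first passing to a presentation of a special
form, in general with more generators.

The proofs of Korkmaz and Kobayashi have three parts. They start from the
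generalization of Matsumoto's relation proved in~\cite{k1}, which has one form
in even genus and another in odd genus, and read off its vanishing cycles as
words in the surface group. They compute the effect of twisted fiber sums on the
fundamental group. Finally, they draw the relators as embedded curves, syllable
by syllable, using extra handles.

The aim of this paper is to prove Korkmaz's theorem without any of these
computations, and without an initial fibration. We compare products of Dehn
twists about curves that die in the given group, calling a product smaller when
twists are deleted from it. On a suitable two-holed torus, the lantern relation
bounds the boundary multitwist from above by eight twists, and the chain
relation bounds it from below by nine. Since $9>8$, passing to high powers forces
a product of right twists to equal the identity. All relators are then embedded
by dragging one foot of a single spare handle. The argument works for every
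$g\geq n+1$. To our knowledge this bound is new, even for free groups. Unlike
\cite{k2,kob}, we do not write the monodromy in closed form.

Several ideas come from earlier work. The plan of completing normal generators
of a kernel to a positive relation, and the use of handles to embed relators, go
back to~\cite{abkp}. Kobayashi~\cite{kob} already lets different relators share
their handles. Adjoining a curve that meets a vanishing cycle once is the device
of~\cite[Theorem~3.2]{k2}. Trading a high power of one twist for the same power
of another at a fixed cost, and playing this against the chain relation, is how
Baykur--Korkmaz--Monden~\cite{bkm}, Dalyan--Korkmaz--Pamuk~\cite{dkp} and
Baykur--Monden--Van Horn-Morris~\cite{bmv} obtain arbitrarily long positive
factorizations. We use that mechanism to produce a factorization of the identity
inside a prescribed kernel.

Section~\ref{s2} states the theorem and lists the three relations.
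Section~\ref{s3} recalls how relations give fibrations and sets up the
comparison of products. The proof is in Section~\ref{s4}. In Section~\ref{s5} we
determine Korkmaz's invariant for free groups, and Section~\ref{s6} contains two
problems.

\section{Preliminaries and the main result}\label{s2}

Consider a finite presentation
\begin{equation}\label{pres}
\Gamma=\langle x_1,\ldots,x_n\mid r_1,\ldots,r_k\rangle
\end{equation}
whose relators are nontrivial words. The syllable length $\ell(r_j)$ is the least
number of powers of generators whose product is $r_j$ in the free group. Put
$\ell=\sum_j\ell(r_j)$. All Lefschetz fibrations in this paper are relatively
minimal.

\begin{theorem}\label{main}
Let $\Gamma$ be given by $(\ref{pres})$ with $n\geq1$, and let $g\geq n+1$. Then
some genus-$g$ Lefschetz fibration $X\to\S^2$ with a section has
$\pi_1(X)\cong\Gamma$.
\end{theorem}

\begin{corollary}[{Korkmaz~\cite[Theorem~2.1]{k2}}]
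The same conclusion holds for every $g\geq 2(n+\ell-k)$.
\end{corollary}

Indeed, $\ell\geq k$, so $2(n+\ell-k)\geq 2n\geq n+1$. If one allows the empty
presentation, the trivial group is realized by $\S^2\times\S^2$ for $g=0$, by the
rational elliptic surface for $g=1$, and by Theorem~\ref{main} applied to
$\langle x\mid x\rangle$ for $g\geq2$.

Let $\Sigma$ be a closed oriented surface of genus $g\geq2$ with a marked point
$*$, and let $\Mod(\Sigma,*)$ be its mapping class group. A \emph{curve} is a
simple closed curve missing $*$, and $t_x$ is the right Dehn twist about the
curve $x$. Mapping classes are composed as functions, so
$ft_xf^{-1}=t_{f(x)}$. Twists about disjoint curves commute. The twist about a
curve bounding a disc is trivial, whether or not the disc contains $*$. We need
three further relations, supported in subsurfaces that miss $*$.

\smallskip
\noindent\emph{The braid relation}~\cite{fm}. If $x$ and $y$ meet transversely in
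one point (we say that they \emph{meet once}), then $t_xt_yt_x=t_yt_xt_y$. Hence
\begin{equation}\label{braid}
(t_xt_y)\,t_x^N=t_y^N\,(t_xt_y)\qquad\text{for all }N.
\end{equation}

\smallskip
\noindent\emph{The chain relation}~\cite{fm}. Let $a$ and $d$ be disjoint curves
that each meet $c$ once. A regular neighborhood of $a\cup c\cup d$ is a two-holed
torus, and its boundary curves $b,b'$ satisfy $t_bt_{b'}=\delta^4$, where
$\delta=t_at_ct_d$. The braid relation gives $\delta t_a=t_c\delta$ and
$\delta t_c=t_d\delta$, so $(t_a\delta)^3=\delta^4$. Thus
\begin{equation}\label{chain}
t_bt_{b'}=(t_a^2t_ct_d)^3 .
\end{equation}

\smallskip
\noindent\emph{The daisy relation}~\cite{emv,pv}. Let $Y$ be a connected planar
surface with boundary components $d_0,\ldots,d_p$, where $p\geq3$. Let
$y_1\subset Y$ bound a pair of pants together with $d_0$ and $d_1$. Then there
are curves $y_2,\ldots,y_p$ in $Y$ such that
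\begin{equation}\label{daisy}
t_{d_0}^{\,p-2}\,t_{d_1}\cdots t_{d_p}=t_{y_1}\cdots t_{y_p}.
\end{equation}
For $p=3$ this is the lantern relation. The two sides of one curve of $\Sigma$
may both occur among the $d_j$.

\section{Lefschetz fibrations and positive words}\label{s3}

The only facts about $4$-manifolds that we need are the following standard ones;
see~\cite[Chapter~8]{gs} and~\cite{abkp}.

\begin{lemma}\label{lf}
A relation $t_{c_1}\cdots t_{c_s}=1$ in $\Mod(\Sigma,*)$ in which no $c_i$ bounds
a disc is the monodromy of a genus-$g$ Lefschetz fibration over $\S^2$ with a
section. The fundamental group of a Lefschetz fibration over $\S^2$ with a
section is the quotient of the fundamental group of the fiber by the normal
closure of the vanishing cycles.
\end{lemma}

Fix a normal subgroup $\Lambda$ of $\pi_1(\Sigma)$, and call a curve \emph{null}
if its conjugacy class lies in $\Lambda$. Let $G\subset\Mod(\Sigma,*)$ be the
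group generated by the right twists about null curves, and let $M\subset G$ be
the monoid that they generate. For $f,h\in G$ write
\[
f\leq h\quad\text{if}\quad f^{-1}h\in M .
\]
This relation is reflexive and transitive, but need not be antisymmetric. In
fact our goal is to find twists with $t_x\leq 1$.

\begin{lemma}\label{order}
\begin{enumerate}
\item[(a)] If $f\leq h$ and $f'\leq h'$, then $ff'\leq hh'$. In particular,
common factors on the left or on the right can be cancelled, and deleting letters
from a product of right twists about null curves gives a smaller element.
\item[(b)] If null curves $x$ and $y$ meet once, then
$t_x^N\leq t_y^N\,t_xt_y$ for all $N$.
\item[(c)] In $(\ref{daisy})$, suppose that $d_0,\ldots,d_p$ are null. Then $y_1$
is null and $t_{y_1}\leq t_{d_0}^{\,p-2}\,t_{d_1}\cdots t_{d_p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x$ and $y$ are null, then so is $t_x^{\pm1}(y)$, because it is obtained from
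$y$ by inserting a copy of $x^{\pm1}$ at each crossing. So $M$ is invariant under
conjugation by $G$. Now (a) follows from
$(ff')^{-1}hh'=f'^{-1}(f^{-1}h)f'\cdot f'^{-1}h'$. Part (b) follows
from~(\ref{braid}) by deleting $t_xt_y$ on the left-hand side. The fundamental
group of a planar surface is normally generated by its boundary curves, so in (c)
all the $y_j$ are null, and we may delete $t_{y_2}\cdots t_{y_p}$.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{s4}

\subsection{A positive relation among null curves}

\begin{proposition}\label{key}
Let $b_1,\ldots,b_{g-1}$ be disjoint curves that cut $\Sigma$ into a connected
surface $S$, necessarily a torus with $2g-2$ holes. Suppose that all curves in
$S$, including the $b_j$, are null. Then $t_c\leq1$ for every curve $c$ that is
nonseparating in $S$.
\end{proposition}

\begin{proof}
Put $D=t_{b_1}\cdots t_{b_{g-1}}$. Fix an index $i$ and write $b=b_i$. Choose a
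two-holed torus $T\subset S$ that misses $*$, contains $c$, and is bounded by one
side of $b$ and a second curve $b'$. The rest of $S$ is a connected planar
surface $R$ containing $*$. Choose disjoint curves $a,d\subset T$, each meeting
$c$ once, so that $T$ is a regular neighborhood of $a\cup c\cup d$. They cut $T$
into two pairs of pants: $P$, bounded by $a,d,b$, and $P'$, bounded by $a,d,b'$.
Set
\[
E=(Dt_{b'})^{2g}.
\]
This element commutes with $t_a$, $t_c$ and $t_d$.

\smallskip
\emph{Step 1: bounds for $t_bt_{b'}$.} Deleting letters in~(\ref{chain}) gives
\begin{equation}\label{nine}
t_a^6t_d^3\leq t_bt_{b'}\qquad\text{and}\qquad
t_a,\,t_c,\,t_d\leq t_bt_{b'}\leq Dt_{b'}\leq E .
\end{equation}

Let $Y$ be the planar surface obtained by gluing $P'$ to $R$ along $b'$ and
removing a small disc around $*$. Its $2g$ boundary components are $d$, $a$, $b$,
two copies of each $b_j$ with $j\neq i$, and the circle around $*$. All of them
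are null. The curve $c$ meets $Y$ in a single arc from $a$ to $d$, so we can join
$d$ to $b$ by an arc in $Y$ that misses $c$. A regular neighborhood in $Y$ of $d$,
$b$ and this arc is a pair of pants $U$. Its third boundary curve $u$ meets $c$
once and is disjoint from $a$ and $d$.

Apply Lemma~\ref{order}(c) first to $Y$, with $d_0=d$, and then to the four-holed
sphere $P\cup_bU$, whose boundary is $a,d,d,u$. We find that $u$ is null and,
using~(\ref{nine}), that
\begin{equation}\label{four}
t_u\leq t_d^{2g-3}\,t_at_b\prod_{j\neq i}t_{b_j}^2\leq E,
\qquad\qquad t_b\leq t_at_d^2t_u .
\end{equation}
The element $E$ is symmetric in $b$ and $b'$. So the same argument, applied to
$P\cup_bR$, gives a null curve $u'$ that meets $c$ once, misses $a$ and $d$, and
satisfies
\begin{equation}\label{four'}
t_{u'}\leq E,\qquad\qquad t_{b'}\leq t_at_d^2t_{u'} .
\end{equation}

\smallskip
\emph{Step 2: nine against eight.} Let $N\geq0$ be arbitrary. Each
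$x\in\{a,d,u,u'\}$ meets $c$ once, and $t_x,t_c\leq E$. By Lemma~\ref{order}(b),
\[
t_x^N\leq t_c^NE^2\qquad\text{and}\qquad t_c^N\leq t_x^NE^2 .
\]
Therefore~(\ref{four}) gives
$t_b^N\leq t_a^Nt_d^{2N}t_u^N\leq t_c^{4N}E^6$, and~(\ref{four'}) gives the same
bound for $t_{b'}^N$. Hence
\begin{equation}\label{eight}
(t_bt_{b'})^N\leq t_c^{8N}E^{12}.
\end{equation}
Combining this with~(\ref{nine}), we get
\[
t_c^{9N}\leq t_a^{6N}t_d^{3N}E^4\leq (t_bt_{b'})^NE^4\leq t_c^{8N}E^{16}.
\]
Thus $t_c^N\leq E^{16}$ for every $N\geq 0$. By~(\ref{eight}) again,
\[
(t_bt_{b'})^N\leq E^{28}=D^Kt_{b'}^K,\qquad\text{where }K=56g .
\]

\smallskip
\emph{Step 3: cancellation.} In the last inequality replace $N$ by $N+K$, cancel
$t_{b'}^K$, and delete $t_b^K$ from the left-hand side. The result is
\begin{equation}\label{bounded}
(t_bt_{b'})^N\leq D^K\qquad\text{for all }N\geq0 .
\end{equation}
In particular $t_{b_i}^N\leq D^K$. Since $i$ was arbitrary, we can multiply over
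all $i$ to obtain $D^N\leq D^{(g-1)K}$. Taking $N=(g-1)K+1$ gives $D\leq1$.
Finally, $t_c\leq t_bt_{b'}\leq D^K\leq 1$ by~(\ref{nine}) and~(\ref{bounded}).
\end{proof}

\subsection{One handle embeds every relator}

Let $F$ be a closed oriented surface of genus $g-1$, and let $\Delta_1,\Delta_2$
be disjoint discs inside a disc $\Delta\subset F$. Build $\Sigma$ by replacing
$\Delta_1\cup\Delta_2$ with a tube. Let $c$ be the waist curve of the tube, and
let $e$ be a curve that runs once through the tube and closes up in $\Delta$. Let
$q:\Sigma\to F$ be a map that is the identity off the tube and sends the tube
into $\Delta$. By van Kampen's theorem, $q_*:\pi_1(\Sigma)\to\pi_1(F)$ is onto,
and its kernel is normally generated by $c$ and $e$.

\begin{lemma}\label{embed}
For each $w\in\pi_1(F)$ there is a curve $e_w$ on $\Sigma$ that meets $c$ once
and whose image under $q$ is freely homotopic to $w$.
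\end{lemma}

\begin{proof}
The part of $e$ outside the tube is an arc $\alpha\subset\Delta$ from
$\partial\Delta_1$ to $\partial\Delta_2$. Represent $w$ by a loop that starts in
$\Delta_2$ and misses $\Delta_1$. Drag $\Delta_2$ around this loop by an isotopy
of $F$ that keeps $\Delta_1$ fixed and returns each point of $\Delta_2$ to its
place. The isotopy carries $\alpha$ to an embedded arc outside the two discs,
with the same endpoints. In $F$, this arc is homotopic relative to its endpoints
to $\alpha$ followed by the loop. Close it up through the tube, and perturb it
off $*$ if necessary.
\end{proof}

\subsection*{Completing the proof}

Take standard generators $a_j,b_j$ of $\pi_1(F)$, for $1\leq j\leq g-1$. The
$b_j$ are freely homotopic to disjoint curves, also written $b_j$, that miss
$\Delta$ and cut $F$ into a connected planar surface. Since $g-1\geq n$, there is
an epimorphism $\psi:\pi_1(F)\to\Gamma$ that sends $a_j$ to $x_j$ for $j\leq n$
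and kills the other generators. Its kernel is normally generated by finitely many
elements $w_1,\ldots,w_s$, namely the killed generators and the words
$r_j(a_1,\ldots,a_n)$.

Put $\Lambda=\ker(\psi q_*)$, so that $\pi_1(\Sigma)/\Lambda\cong\Gamma$. Then
$\Lambda$ is normally generated by the curves
\begin{equation}\label{list}
c,\ e,\ e_{w_1},\ \ldots,\ e_{w_s}.
\end{equation}
Cutting $\Sigma$ along the $b_j$ gives a torus with holes, whose fundamental
group is normally generated by $c$, $e$ and the boundary curves. These are all
null, so Proposition~\ref{key} gives $t_c\leq1$. Every other curve $x$
in~(\ref{list}) is null and meets $c$ once. By~(\ref{braid}), $t_x$ is conjugate
to $t_c$ in $G$, and so $t_x\leq1$ as well.

It follows that $t_ct_et_{e_{w_1}}\cdots t_{e_{w_s}}\leq1$. By definition, this
says that
\[
t_c\,t_e\,t_{e_{w_1}}\cdots t_{e_{w_s}}\;t_{z_1}\cdots t_{z_m}=1
\quad\text{in }\Mod(\Sigma,*)
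\]
for some null curves $z_1,\ldots,z_m$. Discard any $z_j$ that bounds a disc. The
curves in this relation lie in $\Lambda$ and include~(\ref{list}), so their
normal closure is $\Lambda$. By Lemma~\ref{lf}, the relation defines a genus-$g$
Lefschetz fibration with a section whose fundamental group is $\Gamma$. This
proves Theorem~\ref{main}.\qed

\section{The genus of a finitely presented group}\label{s5}

Korkmaz~\cite{k2} defines $g(\Gamma)$ as the least genus of a Lefschetz fibration
over $\S^2$ that has a section and has fundamental group $\Gamma$. A finitely
presented group has a finite presentation on each of its finite generating sets.
So Theorem~\ref{main} gives $g(\Gamma)\leq n+1$ whenever $\Gamma$ can be
generated by $n$ elements.

For the free group $F_n$, Korkmaz proved $n\leq g(F_n)\leq2n$ and asked for the
exact value \cite[Problem~1]{k2}. His argument for the lower bound, followed by a
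standard positivity argument, shows that Theorem~\ref{main} is sharp.

\begin{theorem}
For every $n\geq1$ we have $g(F_n)=n+1$.
\end{theorem}

\begin{proof}
Only the lower bound remains. Consider a genus-$g$ Lefschetz fibration with a
section, with fundamental group $F_n$ and vanishing cycles $c_1,\ldots,c_s$. Let
$V$ be the first rational homology of the fiber, with intersection form
$\langle\,,\rangle$, and let $L\subset V$ be the span of the $c_i$. By
Lemma~\ref{lf}, the annihilator of $L$ in $V^*$ is the isomorphic image of
$H^1(F_n;\Q)$. It has dimension $n$, and it is isotropic because
$H^2(F_n;\Q)=0$. Hence $n\leq g$.

Suppose that $n=g$. Then $L$ is Lagrangian, so $\langle c_i,c_j\rangle=0$ for all
$i,j$. The product of the twists therefore acts on $V$ by
$v\mapsto v+\varepsilon\sum_i\langle v,c_i\rangle c_i$, with a fixed sign
$\varepsilon$. This map is the identity, and pairing with $v$ gives
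$\sum_i\langle v,c_i\rangle^2=0$ for all $v$. Thus $L=0$, which contradicts
$\dim L=n\geq1$.
\end{proof}

\section{Problems}\label{s6}

The proof above makes no attempt to keep the relation short, and it does not
control the self-intersection of the section. This leaves two questions.

\medskip
{\bf Problem 1.} How few singular fibers can a Lefschetz fibration of genus $n+1$
with fundamental group $F_n$ have?

\medskip
{\bf Problem 2.} Can the section in Theorem~\ref{main} be chosen with
self-intersection $-1$, at least for somewhat larger $g$ depending only on $n$?
Compare~\cite{km}.

\end{document}
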